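# Energy transport in boundary-driven spin chains: Necessary and sufficient conditions for the one-way street

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider inhomogeneous XXX and XXZ chains of $N\ge5$ spins driven by two arbitrary single-spin baths with target polarizations. We determine how the steady energy current responds to inversion of the baths. There are exactly three possibilities. The current may vanish for all couplings. Otherwise, if a global spin rotation preserves the Hamiltonian and exchanges the baths, the current is generically nonzero and keeps its magnitude and direction: this is the one-way street. In every remaining case, inversion changes the magnitude of the current for almost all couplings. The rotation mechanism, previously known to be sufficient, is therefore also necessary. The proof recovers the required information about the baths from the current through one weak bond.

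## I. Introduction

A basic question about a conductor is what happens when its two reservoirs are interchanged. In a symmetric conductor the energy current changes sign. In a rectifier its magnitude changes too. Spin chains with Lindblad baths at their ends are a standard setting for this question at the quantum scale [1].

These chains allow a further possibility, called the one-way street: the energy current changes neither in magnitude nor in direction. This is consistent with thermodynamics, because the energy supplied by such baths includes work as well as heat [2].

Schuab, Pereira and Landi found the effect in a short graded XXZ chain with opposite $z$ polarizations [3]. Pereira explained it for all lengths by a spin flip [4], following the symmetry method of Popkov and Livi [5]. Oliveira, Pereira and Lemos then constructed global spin rotations for six families of baths [6,7]. Reis, Silva and Pereira observed the effect for arbitrary $z$ polarizations in a three-site chain with special couplings [8].

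These results give sufficient conditions. They leave open whether other pairs of baths produce the effect. Also, a symmetry argument cannot show that the invariant current is nonzero.

Here we settle both points for generic couplings and every $N\ge5$. The targets may be pure or mixed and may point in any direction. The relaxation rates may be unequal and anisotropic. We also show that every pair of baths which carries a current without forming a one-way street gives a rectifier.

Section II introduces the models and states the theorem. Section III computes the current through a weak bond. Section IV treats the different target polarizations. Section V proves the uniqueness statements used along the way, and Section VI contains final remarks.

## II. Models and approach

Let $\sigma_j$ be the vector of Pauli matrices at site $j$. The Hamiltonian is

$$H=\sum_{j=1}^{N-1}h_j,\qquad h_j=\sigma_j\cdot G_j\sigma_{j+1}.\tag{1}$$

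For the XXX chain, $G_j=\alpha_j\mathbb 1$. For the XXZ chain, $G_j=\alpha_j\mathbb 1+(\Delta_j-\alpha_j)S$ with $S=\hat z\hat z^T$. All couplings are independent real parameters. The Lindblad master equation (LME) is

$$\dot\rho=-i[H,\rho]+\mathcal D_L\rho+\mathcal D_R\rho,\qquad \mathcal D\rho=\sum_L\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big).\tag{2}$$

A bath is any finite set of operators $L=\ell\cdot\sigma$, $\ell\in\mathbb C^3$, acting on an end spin. Its relaxation matrix is $A=2\sum(|\ell|^2\mathbb 1-\mathrm{Re}\,\ell\ell^\dagger)$. This symmetric matrix is positive definite unless all the $\ell$ are multiples of one real vector. We exclude only that case, pure dephasing, which has no target polarization. Then

$$\mathcal D^\dagger\sigma=-A(\sigma-n),\qquad |n|\le1,\tag{3}$$

and the target state is $\rho_n=(1+n\cdot\sigma)/2$. The pair $(A,n)$ determines the dissipator.

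Let the left bath be $(A,n)$ and the right bath $(B,m)$. The steady energy current is

$$J=\langle i[h_{j-1},h_j]\rangle=\langle\mathcal D_L^\dagger h_1\rangle,\qquad 1<j<N.\tag{4}$$

A bar denotes the same quantity with the baths inverted. Section V shows that the steady state is unique for almost all couplings and that $J$ and $\bar J$ are rational functions of them. "Almost all" means outside the zeros of a nonzero polynomial, so it includes almost all graded chains.

Call $R\in SO(3)$ *admissible* if it preserves the family of Hamiltonians. Every rotation is admissible for XXX, and for XXZ the condition is $R\hat z=\pm\hat z$. We say that $R$ *exchanges the baths* if

$$Rn=m,\qquad Rm=n,\qquad RAR^T=B,\qquad RBR^T=A.$$

**Theorem.** *Fix $N\ge5$, one of the two families of Hamiltonians, and any two baths.*

*(a) If $n=m$, and for XXZ also $n\times\hat z=0$, then $J=\bar J=0$.*

*(b) If (a) does not apply and an admissible rotation exchanges the baths, then $\bar J=J$. This current is nonzero for almost all couplings.*

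*(c) In every other case, $|\bar J|\ne|J|$ for almost all couplings.*

As an example, take the usual baths $L_\pm=\sqrt{\gamma(1\pm f)}\,(e_1\pm ie_2)\cdot\sigma/2$, where $(e_1,e_2,e_3)$ is a right-handed orthonormal frame and $0<f\le1$. They have $A=\gamma(\mathbb 1+e_3e_3^T)$ and $n=fe_3$. Outside case (a), they form a one-way street under exactly the following conditions.

- For XXX, the two baths have the same $\gamma$ and the same $f$.
- For XXZ, one needs in addition either $m_z=-n_z$, or $m_z=n_z$ and $(m_x,m_y)=\pm(n_x,n_y)$.

Thus two XXZ targets on the same nonzero latitude, twisted by an angle other than $0$ or $\pi$, give a rectifier, although a mirror reflection exchanges them.

Part (a) holds because $\rho_n^{\otimes N}$ is stationary. The equality in (b) is the argument of [4–7]. An admissible rotation, lifted to $SU(2)$ and applied to every spin, commutes with each $h_j$ and maps the LME to the inverted one.

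The rest follows from two implications between identities of rational functions.

**(I)** If $\bar J\equiv-J$, then (a) applies.

**(II)** If $\bar J\equiv J$, then either (a) applies or an admissible rotation exchanges the baths.

Indeed, (I) rules out $J\equiv0$ in case (b). In case (c), neither factor of $(J-\bar J)(J+\bar J)$ vanishes identically.

An identity of rational functions holds wherever both steady states are unique. We may therefore test it on chains of our choice. We make one bond weak and use the two spins behind it as a spectrometer.

## III. The current through a weak bond

Write

$$K_yx=y\times x,\qquad \Lambda_n=\mathbb 1-nn^T,\qquad \Sigma_n=\Lambda_n-iK_n.$$

The Hermitian matrix $\Sigma_n$ is the covariance matrix of $\sigma$ in $\rho_n$. A scalar added to a matrix means that multiple of $\mathbb 1$.

**Second-order current.** Put $G_k=\varepsilon G$ with $k=1$ or $2$. At $\varepsilon=0$ the chain splits into two blocks. Take the right block isotropic, with nonzero couplings, so that it relaxes to a product of states $\rho_m$. Take the left block isotropic or a small perturbation of an isotropic one, so that it also relaxes to a unique state (Section V).

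In that state let

$$n'=\langle\sigma_k\rangle,\qquad \chi_{ab}(t)=\langle\sigma_k^a\sigma_k^b(t)\rangle-n'_an'_b.$$

Then $\chi(0)=\Sigma_{n'}$, and $\chi$ decays exponentially.

For an isotropic block, define the response matrix $Y(t)$ as follows. If the Bloch vector of the spin next to the weak bond is displaced by $x$, its displacement at time $t$ is $Y(t)x$. Because the steady state is a product, an isotropic left block has $n'=n$ and $\chi=\Sigma_nY^T$. Likewise, the correlation matrix of the right block is $\Sigma_mY_R^T$.

By (4), $J=-\varepsilon\langle\sigma_k\cdot G\dot\sigma_{k+1}\rangle$, where $\dot\sigma_{k+1}=i[h_{k+1},\sigma_{k+1}]$. The first-order change of a steady average $\langle O\rangle$ is given by the usual linear response formula, $\int_0^\infty\langle i[h_k,O(t)]\rangle\,dt$. Hence

$$J=2\varepsilon^2\int_0^\infty\mathrm{Im\,tr}\big[G\chi(t)G\dot Y_R(t)\Sigma_m^T\big]\,dt+O(\varepsilon^3).\tag{5}$$

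The disconnected part $n'n'^T$ contributes a multiple of $\mathrm{Im}\,(Gn'\cdot\Sigma_m^TGn')=0$.

**The two-spin block.** Let spin 1 carry the bath $(A,n)$, and let the bond be $\alpha\,\sigma_1\cdot\sigma_2$. Put $g=2\alpha$. In this calculation we allow a nonsymmetric real $A$.

Let $u$, $v$ and $C$ be the deviations of $\langle\sigma_1\rangle$, $\langle\sigma_2\rangle$ and $\langle(\sigma_1-n)\sigma_2^T\rangle$ from their steady values. Define the linear map $C\mapsto C^\times$ by $(xy^T)^\times=y\times x$. The LME gives the closed system

$$\begin{aligned}&\dot u=j-Au,\qquad \dot v=-j,\qquad j=g\,(C^\times+v\times n),\\ &\dot C=-AC+gK_{v-u}+nj^T.\end{aligned}\tag{6}$$

The initial data are $u=0$, $C=0$ and $v=x$. Take Laplace transforms with variable $s$, and put

$$F=(s+A)^{-1},\qquad T=\mathrm{tr}F-F^T,\qquad p=Fn.$$

Since $(FK_y)^\times=Ty$, eliminating $u$ and $C$ gives $j=Zv$, where

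$$(1+gK_p+g^2TF)\,Z=g^2T-gK_n,\qquad \hat Y=(s+Z)^{-1}.\tag{7}$$

The transform of $-\dot Y$ is $\mathcal J=1-s\hat Y$. By (7),

$$\big[1+gK_p+g^2TF+(g^2T-gK_n)/s\big]\,\mathcal J=(g^2T-gK_n)/s.$$

Insert $F=1/s-A/s^2+\dots$, and write $q=g/s$ and $\tilde A=\mathrm{tr}A-A^T$. To first order in $A$,

$$\mathcal J=\frac{2q^2-qK_n}{1+4q^2}+\frac{-q^2(\tilde A+K_{An}K_n)+2q^3\big(K_{An}-(\tilde A+A)K_n\big)+4q^4A}{s\,(1+4q^2)^2}.\tag{8}$$

**What the current measures.** For $i=0,1,2$ define

$$\varphi_i(t)=\mathrm{Im\,tr}\big[G\chi(t)GK_m^i\Sigma_m^T\big].$$

**Lemma 1.** *If $\bar J\equiv\pm J$, then $\bar\varphi_i(t)=\pm\varphi_i(t)$ for all $t\ge0$, all $G$ in the family, and all left blocks as above.*

*Proof.* By Duhamel's formula, $\dot Y_R$ and its derivatives with respect to the couplings grow at most polynomially in $t$. The integral in (5) is thus smooth in the couplings of the right block, even where they vanish. We may therefore expand the assumed identity in $\beta=2\alpha_{k+2}$ around zero.

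Since $N\ge k+3$, spins $k+1$ and $k+2$ carry no bath. To first order in $\beta$, the rest of the chain acts on them only through the mean field $\alpha_{k+2}\,m\cdot\sigma_{k+2}$. This is the block (6) with $n$ replaced by $m$, $A=-\beta K_m$ and $g=\omega/2$, where $\omega=4\alpha_{k+1}$.

By (8), at $\beta=0$ we have $\dot Y_R=\frac\omega2(K_m\cos\omega t-\sin\omega t)$. The part of $\partial_\beta\dot Y_R$ that is odd in $\omega$ is $-\frac14(\sin\omega t-\omega t\cos\omega t)K_m^2$. So the current determines, for all $\omega$,

$$\int_0^\infty(\varphi_1\cos\omega t-\varphi_0\sin\omega t)\,dt\qquad\text{and}\qquad\int_0^\infty\varphi_2\,(\sin\omega t-\omega t\cos\omega t)\,dt.$$

The even and odd parts of the first integral determine $\varphi_1$ and $\varphi_0$. The $\omega$ derivative of the second is $\omega$ times the sine transform of $t^2\varphi_2$. ∎

For an isotropic left block, $\varphi_i(t)=\Phi_i(Y(t)^T)$, where

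$$\Phi_i(X)=\mathrm{tr}[XGK_m^iV_G],\qquad V_G=K_mG\Lambda_n-\Lambda_mGK_n.\tag{9}$$

For symmetric $P$, put $M_n(P)=(\mathrm{tr}P-n\cdot Pn)\mathbb 1+Pnn^T$.

**Lemma 2.** *If $\bar J\equiv J$, then $\Phi_i(X)=\bar\Phi_i(\bar X)$ for*

$$X=\pi(A),\qquad X=M_n(\pi(A)),\qquad X=K_{\tilde An},$$

*where $\pi$ is any real function.*

*Proof.* For $k=1$ we have $Y=e^{-At}$. Comparing exponentials gives the first case.

For $k=2$, the coefficient of $g^2$ in $\hat Y^T$ is $K_n^2/s^3-(M_n(F)-F)/s^2$ by (7). Comparing residues at negative $s$ gives the second case.

The matrix $\hat Y$ is homogeneous of degree $-1$ in $(s,g,A)$, so its coefficient of $g^3s^{-5}$ is linear in $A$. By (8), this coefficient is $2K_{\tilde An}$. This gives the third case. ∎

We collect some values of (9). Put $\nu=m\times n$. For $G=\mathbb 1$,

$$V_{\mathbb 1}=K_{m-n}-\nu n^T+m\nu^T,\qquad \Phi_0(K_y)=y\cdot[2(n-m)+(n+m)\times\nu].\tag{10}$$

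For $G=S$,

$$\Phi_0(X)=-(1-m_z^2)\,\hat z\cdot K_nX\hat z,\qquad \Phi_1(X)=-|m\times\hat z|^2\,\hat z\cdot\Lambda_nX\hat z.\tag{11}$$

For any $G$, the identity $K_m^2+|m|^2=mm^T$ gives

$$\Phi_*(X):=\Phi_2(X)+|m|^2\Phi_0(X)=-(1-|m|^2)\,(Gm)\cdot K_nXGm.\tag{12}$$

Finally, for any left block, $\varphi_1(0)$ is $\Phi_1(\mathbb 1)$ with $n$ replaced by $n'$:

$$\varphi_1(0)=\begin{cases}2m\cdot(n'-m)+|m\times n'|^2,&G=\mathbb 1,\\ -|m\times\hat z|^2\,(1-n_z'^2),&G=S.\end{cases}\tag{13}$$

**A slightly anisotropic left block.** Take $k=2$ and $G_1=\alpha(\mathbb 1+\kappa Q)$, with $Q$ symmetric and $\alpha>0$. Write $n'=n+\kappa v+O(\kappa^2)$.

At first order in $\kappa$, the equations for $u$ and $v$ in (6) each acquire the source $g\,Qn\times n$. The equation for $\langle\sigma_1\sigma_2^T\rangle$ acquires $g\Xi$, where $\Xi=[Q,K_n]$. Put $F=A^{-1}$. Stationarity gives

$$j=g\,Qn\times n,\qquad u=2Fj,\qquad C=gF(K_{v-u}+\Xi).$$

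Inserting these into the definition of $j$ yields

$$(gT-K_n)\,v=Qn\times n-g\,(F\Xi)^\times+2g^2TF(Qn\times n).$$

Here $T$ is positive definite. If $|n|=1$, then $v\perp n$, because $|n'|\le1$ for both signs of $\kappa$. We obtain two limits:

$$\lim_{g\to\infty}\frac vg=2A^{-1}(Qn\times n),\qquad\quad \lim_{g\to0}v=\Lambda_nQn\quad\text{if }|n|=1.\tag{14}$$

## IV. Rotations and symmetry results

We first prove (I). For an isotropic left block and $G=\mathbb 1$, Lemma 1 and (13) give $|n-m|=|n\times(m-n)|$. If $n\ne m$, this requires $|n|=1$ and $n\cdot m=1$, which is impossible. So $n=m$. For XXZ, the choice $G=S$ then gives $|n\times\hat z|^2(1-n_z^2)=0$, so $n\times\hat z=0$. This proves (I).

From now on assume $\bar J\equiv J$. The first line of (13) gives $|n|=|m|=:f$. If $f=0$, case (a) applies. We treat $0<f<1$ first and $f=1$ last.

Suppose that $R$ is a half-turn or the identity, with $Rn=m$. Conjugation by $R$ turns the inverted problem into one with targets $n,m$, left matrix $A'=RBR$, and bonds $RG_jR$. Put $D=A-A'$. If $R$ commutes with $G$, Lemma 2 says that every $\Phi_i$ vanishes on

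$$P=\pi(A)-\pi(A'),\qquad M_n(P),\qquad K_{\tilde Dn}.\tag{15}$$

If $D=0$, then $R$ exchanges the baths.

**XXX chain, noncollinear targets.** Let $R$ be the half-turn about $n+m$. By (10) and (12),

$$\Phi_*(D)=-(1-f^2)\,\nu\cdot Dm,\qquad \Phi_0(D)=\nu\cdot D(m-n).$$

Both vanish, so $\nu$ is an eigenvector of $D$, and $y=\tilde Dn$ lies in the plane of $n$ and $m$. Next,

$$\Phi_0(K_y)=(2-f^2-m\cdot n)\,y\cdot(n-m),\qquad \Phi_*(K_y)=-(1-f^2)\,y\cdot\big[(m\cdot n)m-f^2n\big].$$

Since $m\cdot n<f^2<1$, their vanishing forces $y=0$. That is, $Dn=(\mathrm{tr}D)\,n$, and so

$$M_n(D)=(\mathrm{tr}D)\big[(1-f^2)\mathbb 1+nn^T\big].$$

We have $\Phi_1(\mathbb 1)=2(m\cdot n-f^2)+|\nu|^2$ and $\Phi_1(nn^T)=-(1-f^2)|\nu|^2$. Therefore

$$0=\Phi_1(M_n(D))=-2(1-f^2)(f^2-m\cdot n)\,\mathrm{tr}D.$$

Thus $\mathrm{tr}D=0$ and $Dn=0$. It follows that $D=\lambda(\hat\nu\hat\nu^T-ee^T)$, where $\hat\nu=\nu/|\nu|$ and $e$ is a unit vector orthogonal to $n$ and $\nu$. Finally,

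$$0=\Phi_1(D)=m\cdot Dm=-\lambda(m\cdot e)^2.$$

Since $m\cdot e\neq0$, we get $D=0$.

**XXX chain, opposite targets.** Let $m=-n$, and let $R$ be any half-turn reversing $n$. Now

$$\Phi_0(X)=-2\,\mathrm{tr}(XK_n),\qquad \Phi_1(X)=2\,\mathrm{tr}(XK_n^2).$$

Applied to $P$ and $M_n(P)$ in (15), $\Phi_1$ gives $n\cdot Pn=f^2\,\mathrm{tr}P$ and $n\cdot Pn=\mathrm{tr}P$. So both $n\cdot Pn$ and $\mathrm{tr}P$ vanish for every $\pi$.

Hence $A$ and $A'$ have the same eigenvalues and multiplicities, and $n$ has projections of equal length on corresponding eigenspaces. There is therefore an orthogonal $O$ with $On=n$ and $A'=OAO^T$. It remains to show that $O$ can be chosen proper.

Lemma 1 with $k=2$ and $i=0$ says that $\mathrm{tr}(\hat YK_n)$ is the same for $A$ and $A'$. We compute its coefficient of $g^4$. Write $Z=\sum_rg^rZ_r$. By (7),

$$\begin{aligned}Z_1&=-K_n,& Z_2&=T+K_pK_n,\\ Z_3&=-K_pZ_2+TFK_n,& Z_4&=K_p^2Z_2-K_pTFK_n-TFZ_2.\end{aligned}$$

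The matrix $Z_r$ has degree $r-1$ in $F$. The required coefficient is $-\mathrm{tr}(Z_4K_n)/s^2$ plus terms of degree at most two in $F$.

Each of these extra terms is invariant under rotations about $n$ and changes sign under reflections fixing $n$. Take $n$ along the third axis. The rotation invariants of degree at most two are generated by

$$F_{33},\qquad F_{11}+F_{22},\qquad F_{13}^2+F_{23}^2,\qquad (F_{11}-F_{22})^2+4F_{12}^2.$$

All of them are even under these reflections, so the extra terms vanish.

The matrices $K_p^3$ and $K_pTF+TFK_p$ are antisymmetric, while $TFT$ and $K_n^2$ are symmetric. Only one term of $\mathrm{tr}(Z_4K_n)$ therefore survives:

$$\mathrm{tr}(Z_4K_n)=\mathrm{tr}(K_p^2TK_n)=Tp\cdot(n\times p)=-\det(n,Fn,F^2n).$$

Replacing $A$ by $A'$ multiplies this determinant by $\det O$. So either $\det O=1$ or the determinant is zero.

If it is zero, $n$ lies in a proper invariant subspace of $A$. Then $A$ has a unit eigenvector $e\perp n$. The reflection $\mathbb 1-2ee^T$ fixes both $A$ and $n$, and composing with it makes $O$ proper if necessary.

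The rotation $RO$ now reverses $n$, so it is a half-turn, and it carries $A$ to $B$. It exchanges the baths. This proves (II) for XXX chains with $f<1$.

**XXZ chain, noncollinear targets.** The XXZ family contains the XXX family, so the half-turn $R$ about $n+m$ exchanges the baths. We must show that $R$ is admissible. The second line of (13), for an isotropic left block, gives $(1-f^2)(n_z^2-m_z^2)=0$. Thus

$$n_z^2=m_z^2.\tag{16}$$

The rest of this case uses (16) but not the assumption $f<1$.

Choose a right-handed frame in which $n=ce_1+de_2$ and $m=ce_1-de_2$, with $c,d>0$. Then $\nu=2cd\,e_3$. Write $\hat z=\sum_iz_ie_i$, so that (16) reads $z_1z_2=0$. The half-turn $R$ is admissible unless $z_2=0$ and $z_1z_3\ne0$. Suppose that this exceptional situation occurs. Then

$$S-RSR=2z_1z_3\,Q,\qquad Q=e_1e_3^T+e_3e_1^T.$$

Inverting the baths is equivalent to replacing $S$ by $RSR$ in every bond. The quantities in Lemmas 1 and 2 must therefore have zero derivative when an isotropic bond is perturbed in the direction $Q$.

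First perturb the weak bond. Put $F=A^{-1}$ and $e=e_3\times n$. For every symmetric $G$ we have $\Phi_0(\mathbb 1)=\mathrm{Im\,tr}[G\Sigma_m^TG\Sigma_n]=0$. Hence $\Phi_0(M_n(F))=n^TGV_GFn$. Using $Qn=Qm=ce_3$, we find

$$\begin{aligned}n^TQV_{\mathbb 1}&=2cd\,(e_1-cn)^T,\\ n^TV_Q&=-2cd\,(e_1-cn)^T-c(1-m\cdot n)\,e^T.\end{aligned}$$

The derivative is thus $-c(1-m\cdot n)\,e\cdot Fn$, and we conclude that $e\cdot Fn=0$.

Next keep $G=\mathbb 1$ and perturb $G_1$. The gradient of (13) at $n'=n$ is $2w$, where $w=(1-m\cdot n)m+f^2n$. So $w\cdot v=0$ for all $g>0$. Since $Qn\times n=ce$, the first limit in (14) gives $w\cdot Fe=0$.

But $w$ lies in the span of the orthogonal vectors $n$ and $e$, and $n\cdot Fe=0$. Therefore

$$w\cdot Fe=(1-m\cdot n)(m\cdot e)\,\frac{e\cdot Fe}{|e|^2}\ne0.$$

This contradiction shows that $R$ is admissible.

**XXZ chain, collinear targets.** Let $m=\pm n$. Suppose first that $n$ is parallel to $\hat z$. Then either (a) applies, or the half-turn found for XXX has a horizontal axis and is admissible.

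Otherwise choose a frame with $n=fe_3$ and $\hat z=\sin\theta\,e_1+\cos\theta\,e_3$, where $\sin\theta\ne0$. Let $R$ be the identity if $m=n$, and the half-turn about $e_2$ if $m=-n$. It is admissible, so (15) holds for every XXZ bond $G$.

Let $X$ be any matrix in (15). By (11),

$$\hat z\cdot K_nX\hat z=0,\qquad \hat z\cdot\Lambda_nX\hat z=0.\tag{17}$$

We will use $(K_y)_{21}=y_3$ and $(K_y)_{23}=-y_1$, together with

$$y=\tilde Dn=f\,(-D_{13},\,-D_{23},\,D_{11}+D_{22}).$$

Suppose $\cos\theta\ne0$. Equation (12) with $G=\mathbb 1+\kappa S$ gives $e_2\cdot X(e_3+\kappa\cos\theta\,\hat z)=0$ for all $\kappa\neq0$. Hence $X_{23}=X_{21}=0$.

Taking $X=D$ and $X=K_y$ shows that $D=\mathrm{diag}(\delta,-\delta,\delta')$. Then $\Lambda_nM_n(D)=(1-f^2)\delta'\,\mathbb 1$, so (17) gives $\delta'=0$. Applying (17) to $D$ gives $\delta\sin^2\theta=0$. Thus $D=0$.

Suppose $\cos\theta=0$. Now (17) reads $X_{21}=X_{11}=0$. Taking $X=D$, $K_y$ and $M_n(D)$ in turn gives

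$$D_{21}=D_{11}=0,\qquad D_{22}=0,\qquad (1-f^2)D_{33}=0.$$

So $A$ and $A'$ can differ only in the vectors $r=(A_{13},A_{23})$ and $r'=(A'_{13},A'_{23})$. For $P=A^2-A'^2$, the conditions $P_{11}=P_{21}=M_n(P)_{11}=0$ become

$$r_1^2=r_1'^2,\qquad r_1r_2=r_1'r_2',\qquad (2-f^2)\big(|r|^2-|r'|^2\big)=0.$$

Hence $r'=\pm r$. If $r'=r$, then $R$ exchanges the baths. If $r'=-r$, the product of $R$ with the half-turn about $n$ does so. This product is admissible because $n\perp\hat z$.

**Pure targets: the relaxation rates.** Let $f=1$, and assume that (a) does not apply. Quantize spin 1 along $n$. Stationarity of $|\!\uparrow\rangle$ forces each left Lindblad operator to have the form $x\sigma^++y\sigma^z$, with $\sum x^*y=0$. The bath is thus a pump with dephasing, and the same holds on the right:

$$A=a\Lambda_n+b\,nn^T,\qquad B=a'\Lambda_m+b'mm^T.$$

For $k=1$ we have $\chi(t)=e^{-at}\Sigma_n$. By (13), $\varphi_1(0)\ne0$ for $G=\mathbb 1$ if $n\ne m$, and for $G=S$ if $n=m$. Lemma 1 therefore gives $a=a'$.

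The rate $b$ does not appear at order $\varepsilon^2$, so we go to third order. Take $k=1$, with $G=\mathbb 1$ if $n\ne m$ and $G=\mathbb 1+S$ if $n=m$. After a half-turn in the first case, $\bar J\equiv J$ says that $J$ is unchanged by $b\leftrightarrow b'$. Write

$$\sigma_1\cdot G\sigma_2=\sigma_1^zW_0+\sigma_1^-W+\sigma_1^+W^\dagger,\qquad W_0=Gn\cdot\sigma_2.$$

Let $\mathcal L$ be the generator of the right block and $\rho_0=|0\rangle\langle0|$ its steady state. Split $\rho$ into blocks with respect to spin 1. Then (4) becomes

$$J=2\varepsilon\big[\,b\,\mathrm{tr}(W_0\rho_{\downarrow\downarrow})-a\,\mathrm{Re\,tr}(W^\dagger\rho_{\downarrow\uparrow})\big].$$

With $\xi=(a-\mathcal L)^{-1}W\rho_0$, the stationary LME gives

$$\begin{aligned}\rho_{\uparrow\uparrow}&=\rho_0+\varepsilon\rho_1+O(\varepsilon^2),\qquad \mathcal L\rho_1=i[W_0,\rho_0],\\ \rho_{\downarrow\uparrow}&=-i\varepsilon\xi+\varepsilon^2(a-\mathcal L)^{-1}\big(\{W_0,\xi\}-iW\rho_1\big)+O(\varepsilon^3),\\ \rho_{\downarrow\downarrow}&=\varepsilon^2(b-\mathcal L)^{-1}(\xi W^\dagger+W\xi^\dagger)+O(\varepsilon^3).\end{aligned}$$

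We compare the coefficients of $\varepsilon^3$ in $J$ before and after $b\leftrightarrow b'$. Put $\alpha_3=\dots=\alpha_{N-1}=\lambda$ and let $\lambda\to0$.

Only the term containing $\rho_1$ can be singular in this limit. Let $|j\rangle$ be $|0\rangle$ with spin $j$ reversed, and put $\eta=\langle2|W_0|0\rangle$. Substitution shows that

$$\rho_1=\sum_{j=2}^N\psi_j|j\rangle\langle0|+\text{h.c.},\qquad \psi_j=\eta\Big(-\frac ia+\sum_{l=j}^{N-1}\frac1{2\alpha_l}\Big).$$

So $\rho_1$ is $O(1/\lambda)$ and does not depend on $b$ or $b'$. The operator $(a-\mathcal L^\dagger)^{-1}W^\dagger$ depends on the right bath only at order $\lambda^{N-3}$, because its support must cross $N-3$ bonds of strength $\lambda$ to reach site $N$. The term containing $\rho_1$ therefore changes by $O(\lambda^{N-4})$ under $b\leftrightarrow b'$, and this tends to zero.

The other terms converge to their values for the isolated pair of spins 2 and 3. The only remaining dependence on $b$ or $b'$ is in

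$$\Theta(b)=2b\,\mathrm{tr}\big[W_0(b-\mathcal L)^{-1}(\xi W^\dagger+W\xi^\dagger)\big].$$

Hence $\Theta(b)=\Theta(b')$.

Decompose $W|m,m\rangle=\psi_t+\psi_s$ into its triplet and singlet parts. Put $\omega=4\alpha_2$ and $\zeta=\langle\psi_s|W_0|\psi_t\rangle$. Then $\xi=\big(\psi_t/a+\psi_s/(a-i\omega)\big)\langle m,m|$, and

$$\Theta(b)-\Theta(b')=4\,\mathrm{Re}\,\frac{i\omega\,\zeta\,(b-b')(2a+i\omega)}{a\,(a+i\omega)(b+i\omega)(b'+i\omega)}.$$

If $\zeta(b-b')\ne0$, the fraction has a pole at $\omega=ia$. Its conjugate has poles only in the lower half-plane, so its real part cannot vanish for all real $\omega$. Thus $\zeta(b-b')=0$.

To see that $\zeta\ne0$, let $h$ be the Bloch vector of the state $W|m\rangle$, which is nonzero in both of our cases. The part of $W_0$ connecting singlet and triplet is $Gn\cdot(\sigma_2-\sigma_3)/2$. Therefore

$$\mathrm{Re}\,\zeta=\tfrac14\,\|W|m\rangle\|^2\,(h-m)\cdot Gn.$$

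If $n\ne m$, then $h=n$ and $(h-m)\cdot Gn=1-m\cdot n\neq0$. If $n=m$, then $W|m\rangle$ is proportional to $(\hat z\cdot\sigma)|m\rangle$. So $h=2n_z\hat z-n$ and $(h-m)\cdot Gn=2(n_z^2-1)\neq0$.

We conclude that $b=b'$. Every rotation that swaps $n$ and $m$ now exchanges the baths. This proves (II) for XXX. It also proves (II) for XXZ with $m=\pm n$, using the identity or a half-turn about an axis orthogonal to $n$ and $\hat z$.

**Pure targets: the directions.** It remains to prove (16) for noncollinear pure targets in the XXZ chain. The earlier noncollinear argument then applies.

Take $G_1=\alpha(\mathbb 1+\kappa S)$. Differentiate both lines of (13) at $\kappa=0$ and use the second limit in (14). Lemma 1 gives

$$(m\cdot n)(n_z^2-m_z^2)=0,\qquad (1-n_z^2)(1-m_z^2)(n_z^2-m_z^2)=0.$$

So (16) holds unless one target is vertical and the other horizontal. Suppose that $n=\pm\hat z$ and $m\perp\hat z$, the other case being symmetric.

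The left block driven by $(A,n)$ remains in its product state for every $\kappa$. Thus $\varphi_1(0)=-1$ for $G=\mathbb 1$.

When the block is driven by $(B,m)$, symmetry under the half-turn about $m$ gives $\langle\sigma_2\rangle=\mu m$. Thus $\bar\varphi_1(0)=\mu^2-2$. By Lemma 1 and continuity, $\mu=1$ for small $\kappa$.

Spin 2 is then pure, so the state of the block is a product. Spin 1 sees its bath and a mean field along $m$, so it too is in $\rho_m$. Stationarity now requires $|m,m\rangle$ to be an eigenvector of $h_1$. This fails for $\kappa\ne0$, because $(\hat z\cdot\sigma_1)(\hat z\cdot\sigma_2)$ reverses both spins. This contradiction completes the proof of (II).

## V. Steady state uniqueness

We use two known facts about finite-dimensional LMEs.

- If there is a steady state of full rank, and only scalars commute with $H$ and with all $L$ and $L^\dagger$, then the steady state is unique [9].
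- A unique steady state attracts every initial state [10]. In finite dimension the convergence is exponential.

**Lemma 3.** *An isotropic chain of $k$ spins with nonzero couplings and a single bath $(A,n)$ on spin 1 has the unique steady state $\rho_n^{\otimes k}$.*

*Proof.* This state commutes with $H$ and is annihilated by the dissipator.

If $|n|<1$, it has full rank, and we use the propagation argument of [11,7]. Since $A>0$, the operators $L$ and $L^\dagger$ generate all operators on spin 1. Suppose an operator commutes with $H$ and with spins $1,\dots,j$. Then it commutes with $i[h_j,\sigma_j]=2\alpha_j\,\sigma_{j+1}\times\sigma_j$, and hence with spin $j+1$. By induction it is a scalar, and [9] applies.

If $|n|=1$, let $\rho$ be any steady state. Since $H$ conserves the total spin, $A(\langle\sigma_1\rangle-n)=0$. So spin 1 is in the pure state $\rho_n$, the dissipator annihilates $\rho$, and $[H,\rho]=0$.

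The support of $\rho$ is therefore invariant under $H$. Suppose spins $1,\dots,j$ point along $n$ on this support. Then so does spin $j+1$, since otherwise the exchange term in $h_j$ would reverse spin $j$. Induction gives $\rho=\rho_n^{\otimes k}$. ∎

The steady state of (2) is unique exactly when the generator is invertible on traceless operators. The corresponding determinant is a polynomial in the couplings.

By Lemma 3 and [10], this polynomial is nonzero when one bond vanishes and all the others are isotropic and nonzero. It is therefore nonzero near such couplings and for almost all couplings. Cramer's rule shows that $J$ and $\bar J$ are rational, and analytic at $\varepsilon=0$.

The same continuity argument shows that a slightly anisotropic left block has a unique steady state, which depends analytically on $\kappa$. These are all the uniqueness properties used above, so the Theorem is proved. ∎

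## VI. Final remarks

For generic couplings, a one-way street occurs only when a global rotation exchanges the baths. Any other pair of baths that carries energy gives a rectifier. In particular, an ordinary reversal $\bar J=-J\neq0$ can occur only for exceptional couplings, such as mirror-symmetric ones.

The words "almost all" cannot be dropped from (c). Take the usual baths along $\hat z$, with arbitrary rates and polarizations. Complex conjugation, combined with a half-turn about $\hat z$ on alternate sites, shows that $J$ changes sign when all $\Delta_j$ do. Reflection of the chain then gives $\bar J=J$ whenever $\alpha_j=\alpha_{N-j}$ and $\Delta_j=-\Delta_{N-j}$. This accounts for the three-site observation of [8].

Some restriction on the length is also needed. For the XXX chain with $N=2$, $A=B$ and $m=-n$, spin balance gives $\langle\sigma_1+\sigma_2\rangle=0$. Then

$$2J=\langle(\mathcal D_L^\dagger-\mathcal D_R^\dagger)h_1\rangle=\alpha_1\,n\cdot A\langle\sigma_1+\sigma_2\rangle=0,$$

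although $n\ne m$.

We have not decided the cases $N=3$ and $N=4$. Our proof also varies the $\alpha_j$ independently, so for XXZ chains constrained to a uniform $\alpha$ it gives only the sufficient condition. Finally, the theorem concerns each finite length and does not estimate the current as $N\to\infty$.
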